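\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\cA}{{\cal A}}
\newcommand{\cR}{{\cal R}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} {\it #2}\medskip}

\title{\boldmath Sharp expulsion criterion and stability of the higher dimensional brane-dilaton black hole system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
A Dirac-Nambu-Goto test brane is studied analytically in the spacetime of a $d$-dimensional charged dilaton black hole, for any charge, coupling constant $\alpha$ and codimension, with no symmetry imposed on the brane. We prove that an extremal black hole expels the brane if and only if the codimension is one and either $d=4$, or $d=5$ and $\alpha^2<8(1+\sqrt2)/3$, or $d=6$ and $\alpha^2<3\sqrt3/4$. In these cases the expulsion sets in before extremality. Every asymptotically planar static brane reaching the horizon becomes unstable, and its number of unstable directions diverges at least logarithmically in the extremal limit. In all other cases, including all $d\geqslant7$, the equatorial brane is, at every charge, the unique absolute minimum of the energy among branes which coincide with it far from the black hole. An explicit energy barrier then prevents a dynamical separation. We also show that the equatorial domain wall is unstable at every nonzero charge for $d=4$, whereas for $d=5,6$ it can become unstable only above a critical charge.
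}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

Brane-world models describe our universe as a surface in a spacetime of higher dimension~\cite{ark98,ran99}. They raise the question of whether a small black hole formed on the brane stays attached to it. The same question concerns primordial black holes which meet domain walls in the early Universe.

Static test branes near a spherical black hole were constructed in~\cite{chr98,fro06}, where the transition between branes which cross the horizon and those which miss it was analyzed. The escape of a recoiling black hole was simulated in~\cite{fla05}. In~\cite{fla06} the energy was evaluated along a sequence of symmetric static branes in the Schwarzschild spacetime, and a barrier was found in codimension two and higher. For thick walls, expulsion by extremal black holes was reported in~\cite{emp01,mod03,mod04}.

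Less is known about stability. In~\cite{hig00} a growing mode of the equatorial membrane was found numerically in the four-dimensional Reissner-Nordstr\"om spacetime for charge-to-mass ratios between $0.75$ and $1$, while smaller charges remained undecided. In~\cite{hio09} linear stability of the codimension-one equatorial brane was proved for Schwarzschild black holes of any dimension. It was suggested there that the instability caused by the charge should persist in higher dimensions.

The higher-dimensional brane-dilaton black hole (BDBH) system was examined by Nakonieczna, Nakonieczny, Moderski and Rogatko~\cite{nak16}, for rotationally symmetric codimension-one branes, $d\leqslant8$ and three values of the coupling constant. From a Taylor expansion they found that only the equatorial brane reaches an extremal horizon. They concluded that an extremal black hole expels the brane regardless of the dimension and the coupling.

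Our motivation is that this conclusion depends on the fate of the surviving equatorial brane. If it is unstable, no stable brane touches the horizon and the expulsion is real. If it is the state of lowest energy, the brane is trapped. We shall prove that one of these two alternatives always holds, and find the exact boundary between them. The closest mathematical results concern exact cones, in which the critical opening angle for an area-minimizing plane to pass through the vertex is known~\cite{mor02,djx16}. The deep throat of an extremal black hole is equivalent to such a cone, and our threshold corresponds to that angle. What we add is that the threshold governs the whole black hole exterior, which is not a cone, and nonextremal black holes as well. We adapt Lawlor's area-decreasing retractions~\cite{law91} and Simons' use of radial test functions~\cite{sim68}.

The bulk geometry is described in section~\ref{sec:bulk}. Section~\ref{sec:sta} treats static branes and ends with the expulsion criterion. Growing modes and the energy barrier are the subject of section~\ref{sec:dyn}, and section~\ref{sec:conclusions} contains the conclusions.

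\section{Bulk spacetime of the charged dilaton black hole}
\label{sec:bulk}

Let $m=d-3\geqslant1$, $f_1=1-(r_+/r)^m$ and $f_2=1-(r_-/r)^m$. The line element of the black hole reads~\cite{gib88}
\begin{equation}
ds^2=-f_1f_2^{\,1-m\gamma}dt^2+f_1^{-1}f_2^{\,\gamma-1}dr^2+r^2f_2^{\,\gamma}d\Omega_{m+1}^2 .
\label{bh}
\end{equation}
With $\alpha$ normalized as in~\cite{nak16}, we parametrize the coupling and the charge by
\begin{equation}
b=\frac{m\gamma}{2}=\frac{(m+1)\alpha^2}{2m+(m+1)\alpha^2}\in[0,1),\qquad
q=\Big(\frac{r_-}{r_+}\Big)^m\in[0,1].
\label{bq}
\end{equation}
The extremal case is $q=1$. We call $r=r_+$ the horizon also in this case, although it is then singular for $\alpha\neq0$.

The coordinate $\tau$ defined by $d\tau=dr/(r\sqrt{f_1f_2})$ brings the metric to the form
\begin{equation}
ds^2=-N^2dt^2+\rho^2\big(d\tau^2+d\Omega_{m+1}^2\big),\qquad
N^2=f_1f_2^{\,1-2b},\qquad \rho=rf_2^{\,b/m}.
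\label{cyl}
\end{equation}
Put $T=\sqrt{f_1/f_2}$ and $\Delta=r_+^m-r_-^m$. For a nonextremal black hole
\begin{equation}
r^m-r_+^m=\Delta\sinh^2\frac{m\tau}{2},\qquad T=\tanh\frac{m\tau}{2},\qquad f_2=\frac{1-q}{1-qT^2},
\label{nonext}
\end{equation}
and the horizon lies at $\tau_h=0$. For an extremal one $r^m-r_+^m=r_+^me^{m\tau}$, $T\equiv1$ and $\tau_h=-\infty$. In both cases, with a prime denoting $d/d\tau$,
\begin{equation}
T'=\frac m2(1-T^2),\qquad f_2'=mTf_2(1-f_2),\qquad f_2\geqslant f_2(r_+)=1-q .
\label{der}
\end{equation}

Let $\tau_o$ be the point where $r^m=2r_+^m$. The region $\tau_h<\tau\leqslant\tau_o$ will be called the throat. The function $r^m-r_-^m$ is proportional to $\cosh^2(m\tau/2)$ for $q<1$ and to $e^{m\tau}$ for $q=1$. In the throat its ratio to the value $(2-q)r_+^m$ at $\tau_o$ thus lies between $e^{m(\tau-\tau_o)}$ and $4e^{m(\tau-\tau_o)}$. Dividing by $r^m$ we get
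\begin{equation}
\tfrac12\,e^{m(\tau-\tau_o)}\leqslant f_2\leqslant 8\,e^{m(\tau-\tau_o)}\qquad\text{for }\tau\leqslant\tau_o .
\label{f2}
\end{equation}
In particular, $m\tau_o=\ln\frac1{1-q}+O(1)$ for $q<1$.

\section{Static brane-dilaton black hole system}
\label{sec:sta}

\subsection{Theoretical setup}
\label{ssec:setup}

Consider a brane of tension $\sigma$ with $n+1$ spatial dimensions, $1\leqslant n\leqslant m$. Its codimension is $k=m+1-n$. At a given time it is a surface $\Sigma$ in the cylinder $(\tau_h,\infty)\times S^{m+1}$. Areas, gradients and curvatures will always refer to the product metric $d\tau^2+d\Omega^2_{m+1}$, and $\cA_n$ is the area of the unit $n$-sphere. The Dirac-Nambu-Goto action assigns to a brane at rest the energy
\begin{equation}
E[\Sigma]=\sigma\int_\Sigma W\,dA,\qquad W=N\rho^{n+1}=r^m\sqrt{f_1f_2}\;\rho^{2-k}.
\label{energy}
\end{equation}
The background enters the brane equations only through the function
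\begin{equation}
\kappa=\frac{W'}{W}=\frac m2\Big(T+\frac1T\Big)+(2-k)\,T\big[b+(1-b)f_2\big].
\label{kappa}
\end{equation}
Since $T$ and the square bracket lie in $(0,1]$, and $m\coth m\leqslant m+1$, one has
\begin{equation}
\kappa\geqslant m\quad(k=1),\qquad \kappa\geqslant n+1\quad(k\geqslant2),\qquad
\kappa\leqslant m+2\quad(\tau\geqslant\tau_h+1).
\label{kb}
\end{equation}

For a symmetric brane $\theta(r)$, formula~\eqref{energy} gives the Lagrange density
\begin{equation}
{\cal L}=r^n\sin^n\theta\;f_2^{\,(2-k)\gamma/2}\sqrt{1+r^2f_1f_2\,(d\theta/dr)^2}.
\end{equation}
For $k=1$ the prefactor is $f_2^{\,\gamma/2}$. The density in~\cite{nak16} has $f_2^{\,2\gamma}$ instead, because the time component of the induced metric is written there with $n$ in place of $d$. The two agree for $\alpha=0$.

By a \emph{static brane} we mean a smooth, properly embedded surface without boundary in $\tau>\tau_h$ which is a critical point of $E$. It is free to approach the horizon. Its mean curvature vector obeys
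\begin{equation}
\vec H=\kappa\,\p_\tau^\perp ,
\label{eom}
\end{equation}
where $\p_\tau^\perp$ is the part of $\p_\tau$ normal to $\Sigma$. If $\na$ is the gradient along $\Sigma$, then $|\na\tau|^2+|\p_\tau^\perp|^2=1$. The \emph{equatorial brane} $\Sigma_0=(\tau_h,\infty)\times S^n$, with $S^n$ a great sphere, is always static.

For $k=1$ and a normal displacement $\psi$, the second variation of a weighted area is $\int W[\,|\na\psi|^2-(|K|^2+{\rm Ric}-{\rm Hess}\ln W)\psi^2]\,dA$, see e.g.~\cite{liu12}. Here $K$ is the second fundamental form and the two ambient tensors are evaluated on the unit normal. On the cylinder this becomes
\begin{equation}
Q[\psi]=\int_\Sigma W\Big[|\na\psi|^2-\Big(|K|^2+m|\na\tau|^2-\kappa'|\p_\tau^\perp|^2\Big)\psi^2\Big]dA .
\label{Q}
\end{equation}
The number of unstable directions, ${\rm ind}\,\Sigma$, is the maximal dimension of a space of compactly supported $\psi$ on which $Q$ is negative definite. The brane is \emph{stable} if this number is zero.

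To compare energies we fix the brane far from the black hole. A surface of any shape and topology, without boundary in $\tau>\tau_h$, is \emph{admissible} if it coincides with $\Sigma_0$ for $\tau>L$. Here $L\geqslant\tau_o+2$ is arbitrary, and the energy is counted in $\tau\leqslant L$. Singular surfaces, in the sense of locally integral currents~\cite{sim83}, are allowed. An admissible surface of least energy is called a \emph{ground state}.

Finally, let $A(\tau_1,\tau_2)$ be the area of the part of $\Sigma$ with $\tau_1<\tau<\tau_2$. We call $\Sigma$ \emph{asymptotically planar} if $A(\tau-1,\tau)\to\cA_n$ as $\tau\to\infty$. This holds whenever the distant part of the brane is a graph over a plane with a slope tending to zero, at any rate.

\subsection{Brane behavior in the throat}
\label{ssec:throat}

Let $\Sigma$ be static in the region $\tau<L$. The field $\p_\tau$ is parallel, so~\eqref{eom} implies $\na^2\tau=\kappa|\p_\tau^\perp|^2$. At a critical point of $\tau$ on $\Sigma$ this equals $\kappa>0$, hence $\tau$ has no local maximum. A brane which meets one level of $\tau$ therefore meets all higher levels.

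For regular levels define the flux $\Theta(\tau_1)=\int_{\Sigma\cap\{\tau=\tau_1\}}|\na\tau|$. The divergence theorem and the coarea formula yield
\begin{align}
\Theta(\tau_2)-\Theta(\tau_1)&=\int_{\Sigma\cap\{\tau_1<\tau<\tau_2\}}\kappa\,|\p_\tau^\perp|^2dA, \label{mono}\\
A(\tau_1,\tau_2)&=\int_{\tau_1}^{\tau_2}\Theta\,d\tau+\int_{\Sigma\cap\{\tau_1<\tau<\tau_2\}}|\p_\tau^\perp|^2dA. \label{area}
\end{align}
Thus $\Theta$ is nondecreasing, and we extend it to all levels by continuity from the right. Since $\kappa\geqslant1$, we also have $A(\tau_1,\tau_2)\leqslant(\tau_2-\tau_1+1)\,\Theta(\tau_2)$.

The flux cannot be small. Viewed in $\mathbb R^{m+3}\supset\mathbb R\times S^{m+1}$, the brane has mean curvature at most $H_0=m+n+3$ for $\tau\geqslant\tau_h+1$. By the Euclidean monotonicity formula~\cite{sim83}, its area in a unit ball centered on it and contained in this region is at least $a=e^{-H_0}\cA_n/(n+1)$. Hence, if $\Sigma$ meets a level $\tau$ with $\tau_h+2\leqslant\tau<L-1$, then
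\begin{equation}
A(\tau-1,\tau+1)\geqslant a,\qquad \Theta(\tau+1)\geqslant a/3 .
\label{low}
\end{equation}

We now take $k=1$ and assume that
\begin{equation}
\nu^2\equiv m-\tfrac14(m+b)^2>0,\qquad A(L-1,L)\leqslant A_0\equiv e^{m+2}\cA_m .
\label{hyp}
\end{equation}
An asymptotically planar brane satisfies the second condition for large $L$. By~\eqref{area} this condition implies $\Theta\leqslant A_0$ in the throat.

The first term of~\eqref{kappa} is nonincreasing, so~\eqref{der} and~\eqref{kb} give
\begin{equation}
\kappa'\leqslant\frac m2(1-T^2)+\frac m4T^2\leqslant\frac m2\leqslant\frac{\kappa^2}{m+1}.
\end{equation}
On the other hand, $|K|^2\geqslant|\vec H|^2/(m+1)=\kappa^2|\p_\tau^\perp|^2/(m+1)$. For displacements depending only on $\tau$, formula~\eqref{Q} therefore leads to
\begin{equation}
Q[\psi]\leqslant\int W\Theta\,\big(\psi'^2-m\psi^2\big)\,d\tau .
\label{Q1}
\end{equation}

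The weight in~\eqref{Q1} is almost exponential in most of the throat. Indeed,
\begin{equation}
\kappa-m-b=\frac{m(1-T)^2}{2T}-b(1-T)+(1-b)Tf_2 .
\end{equation}
For $q<1$ and $\tau\geqslant1$ we have $1-T\leqslant2e^{-m\tau}$ and $T\geqslant\tanh\frac12$, while for $q=1$ only the last term is present. Together with~\eqref{f2} this shows that
\begin{equation}
\int_{\tau_h+1\leqslant\tau\leqslant\tau_o}|\kappa-m-b|\,d\tau\leqslant C_0,
\label{L1}
\end{equation}
with $C_0$ depending only on $m$. Suppose that $\Sigma$ contains a point $P$ with $\tau_P<\tau_o-3$. It then meets the level $\tau_P+2$, and~\eqref{low} gives $a/3\leqslant\Theta\leqslant A_0$ on the interval $[\tau_P+3,\tau_o]$. As $\Theta$ is monotone, the function
\begin{equation}
h=\ln(W\Theta)-(m+b)\tau
\end{equation}
has total variation at most $C_1=C_0+\ln(3A_0/a)$ on this interval.

Fix $\ell>\pi/\nu$ and cut from the interval as many consecutive pieces $[\tau_j,\tau_j+\ell]$ as possible. Let $\psi_j=e^{-(m+b)\tau/2}\sin[\pi(\tau-\tau_j)/\ell]$ on the $j$-th piece and $\psi_j=0$ elsewhere. From~\eqref{Q1},
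\begin{equation}
Q[\psi_j]\leqslant\frac\ell2\bigg[\Big(m-\nu^2+\frac{\pi^2}{\ell^2}\Big)e^{\sup h}-m\,e^{\inf h}\bigg],
\end{equation}
where the extrema are taken over the piece. This is negative unless $h$ varies there by at least $\epsilon=\ln[m/(m-\nu^2+\pi^2/\ell^2)]>0$, which can happen on at most $C_1/\epsilon$ pieces. The pieces do not overlap, so
\begin{equation}
{\rm ind}\,\Sigma\geqslant\frac{\tau_o-\tau_P-3}{\ell}-1-\frac{C_1}{\epsilon}.
\end{equation}
This holds trivially for $\tau_P\geqslant\tau_o-3$. Expressing $\tau_o-\tau_P$ through $f_2(P)$ by~\eqref{f2}, and noting that $f_2\geqslant\frac12$ outside the throat, we arrive at the following statement.

\result{1}{Let $k=1$, $m+b<2\sqrt m$ and $\ell>\pi/\nu$. There is a constant $C$, depending only on $d$, $\alpha$ and $\ell$, such that for every $q\in[0,1]$ and every static brane which is asymptotically planar, or merely obeys the area bound in~\eqref{hyp},
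\begin{equation}
{\rm ind}\,\Sigma\geqslant\frac{1}{m\ell}\,\ln\frac{1}{\inf_\Sigma f_2}-C .
\label{index}
\end{equation}
In particular, all such stable branes lie in the region $f_2\geqslant\delta$, where $\delta=e^{-m\ell C}>0$ does not depend on the charge.}

On the horizon $f_2=1-q$. Hence for $q>1-\delta$ none of these stable branes reaches it. For $q=1$ a brane which reaches it has infinitely many unstable directions.

In the extremal case the branes reaching the horizon can also be classified, for all $k$, $m$ and $b$. Let $q=1$ and let $\Sigma$ be static and asymptotically planar, with $\inf_\Sigma\tau=-\infty$. By~\eqref{area} we have $\Theta\leqslant\cA_n$ everywhere, so by~\eqref{mono} the integral $\int_\Sigma|\p_\tau^\perp|^2dA$ is finite. Consider the translates of $\Sigma$ by $\tau\to\tau+j$, $j\to\infty$. On any bounded slab their areas and mean curvatures are bounded, while $\p_\tau^\perp$ and $\vec H$ tend to zero in $L^2$. By Allard's compactness theorem~\cite{all72,sim83}, a subsequence converges to a stationary integral varifold tangent to $\p_\tau$, which is nonzero by~\eqref{low}. Such a varifold is a product $\mathbb R\times\Gamma$, with $\Gamma$ stationary in $S^{m+1}$. According to~\eqref{area}, the area of $\Gamma$ is $\Theta(-\infty)$.

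The Euclidean cone over $\Gamma$ is stationary and integral, so its density at the vertex, $\Theta(-\infty)/\cA_n$, is at least one. It follows that $\Theta\equiv\cA_n$. Then~\eqref{mono} gives $\p_\tau^\perp\equiv0$, that is, $\Sigma=\mathbb R\times\Gamma$. A stationary integral cone of unit density is a plane~\cite{all72}, so $\Gamma$ is a great sphere.

\result{2}{For any dimension, codimension and coupling, an asymptotically planar static brane which reaches an extremal horizon is equatorial.}

This extends the observation of~\cite{nak16} to all codimensions, and removes the assumptions of rotational symmetry and of a Taylor expansion at the horizon.

\subsection{Configurations of the lowest energy}
\label{ssec:ground}

Let first $k=1$ and $m+b<2\sqrt m$, which forces $m\leqslant3$. An admissible surface is the boundary of an integer-valued function, and truncating this function to the values $0$ and $1$ lowers the energy. It thus suffices to minimize over boundaries of regions. The energy is their area in the metric $W^{2/(m+1)}(d\tau^2+d\Omega_{m+1}^2)$, times $\sigma$. A ground state exists by compactness and lower semicontinuity of the perimeter. It is smooth in $\tau_h<\tau<L$, because minimizing boundaries have no interior singularities in ambient dimension at most seven~\cite{sim83}. In this region it is a stable static brane.

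Its energy does not exceed $E[\Sigma_0]\leqslant\sigma\cA_mW(L)/m$. From~\eqref{kb} we then obtain $A(L-1,L)\leqslant\cA_mW(L)/W(L-1)\leqslant A_0$, and Result~1 applies. Every ground state therefore lies in the region $f_2\geqslant\delta$, for all $L$ and $q$.

We turn to the remaining cases, in which we shall project an arbitrary surface onto $\Sigma_0$ without increasing its energy. For a point of $S^{m+1}$, let $\varphi\in[0,\pi/2]$ be its distance from the great sphere $S^n$. For $\varphi<\pi/2$, let $\omega\in S^n$ be the nearest point. Given a smooth, positive and bounded function $s(\tau)$, define
\begin{equation}
\Lambda=\Lambda_0(\tau)+\ln\cos\varphi,\qquad \Lambda_0'=1/s,
\end{equation}
and consider the map $\Pi=(\Lambda,\omega)$ into $\mathbb R\times S^n$. The nonzero singular values of its differential are $|d\Lambda|=(s^{-2}+\tan^2\varphi)^{1/2}$ and, $n$ times, $1/\cos\varphi$. The Jacobian $J$ of $\Pi$ on any $(n+1)$-dimensional surface is at most their product, so
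\begin{equation}
W\geqslant GJ,\qquad G(\tau,\varphi)=\frac{Ws\cos^n\varphi}{\sqrt{1+s^2\tan^2\varphi}} .
\label{G}
\end{equation}
Parametrize a line of constant $\Lambda$ by $u=-\ln\cos\varphi$. Along it $d\tau/du=s$ and $d\tan^2\varphi/du=2(1+\tan^2\varphi)$, which gives
\begin{equation}
\frac{d\ln G}{du}=\frac{\cR[s]+(\kappa s-n-1)\,s^2\tan^2\varphi}{1+s^2\tan^2\varphi},\qquad
\cR[s]\equiv s'+\kappa s-s^2-n .
\label{dG}
\end{equation}
Thus $G$ does not decrease away from the equator, provided that
\begin{equation}
\cR[s]\geqslant0\qquad\text{and}\qquad\kappa s\geqslant n+1 .
\label{cond}
\end{equation}

Assume~\eqref{cond} and let $\Sigma$ be admissible. Since $\Lambda\leqslant\Lambda_0(\tau)$, with equality on $\Sigma$ for $\tau>L$, the restriction of $\Pi$ to $\Sigma$ is proper over $(\Lambda_0(\tau_h),\infty)\times S^n$. It covers the part $\Lambda>\Lambda_0(L)$ exactly once, so it has degree one and is onto. (For currents this is the constancy theorem~\cite{sim83}.) Every point $(\Lambda_0(\bar\tau),\omega)$ with $\tau_h<\bar\tau<L$ thus has a preimage in $\Sigma\cap\{\tau\leqslant L\}$, and there $G\geqslant G(\bar\tau,0)=W(\bar\tau)s(\bar\tau)$. The area formula and $d\Lambda=d\bar\tau/s(\bar\tau)$ now yield
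\begin{equation}
E[\Sigma]\geqslant\sigma\int_{\Sigma\cap\{\tau\leqslant L\}}GJ\,dA\geqslant\sigma\cA_n\int_{\tau_h}^LW(\bar\tau)\,d\bar\tau=E[\Sigma_0].
\label{min}
\end{equation}
If the second inequality in~\eqref{cond} is strict, $G$ increases strictly. Equality in~\eqref{min} then forces $\Sigma$ to lie in the equator, so that $\Sigma=\Sigma_0$.

It remains to find $s$. Both conditions~\eqref{cond} are preserved when $\kappa$ is increased, so lower bounds on $\kappa$ suffice.

For $k\geqslant2$ take $s=1$. Both conditions reduce to $\kappa\geqslant n+1$, which is~\eqref{kb}. The inequality is strict unless $k=2$ and $q=1$. In that case $W\propto e^{(n+1)\tau}$, the energy is proportional to the Euclidean area with the radial coordinate $e^\tau$, and the flat disc is again the only minimizer.

For $k=1$ and $m\geqslant4$ take $s=2$. Then $\cR[s]\geqslant m-4\geqslant0$ and $\kappa s\geqslant2m>m+1$.

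For $k=1$ and $m=2,3$ put $\mu=\sqrt m$ and assume that $(1-b)q\leqslant(\mu-1)^2$. Then $b+(1-b)f_2\geqslant1-(1-b)q\geqslant\mu(2-\mu)$, and so
\begin{equation}
\kappa\geqslant\kappa_*\equiv\frac m2\Big(T+\frac1T\Big)+\mu(2-\mu)T .
\end{equation}
A constant $s$, which is enough for a cone, would require $\kappa_*\geqslant2\mu$. This fails for $T$ slightly below one. We take instead
\begin{equation}
s=2(\mu-1)+(2-\mu)T .
\end{equation}
Using~\eqref{der} one finds the identity
\begin{equation}
s'+\kappa_*s-s^2-m=(\mu-1)(1-T)^2\Big[\frac mT+(2-\mu)^2\Big]\geqslant0,
\end{equation}
which proves the first condition. As for the second, for $m=3$ we have $\kappa s\geqslant6(\sqrt3-1)>4$. For $m=2$, using $T^2\geqslant T-\frac14$, we have
\begin{equation}
\kappa s\geqslant\Big(\frac1T+1.8\,T\Big)(0.82+0.58\,T)\geqslant\frac{0.8}{T}+2.45\,T+0.33\geqslant3.13>3 .
\end{equation}

\result{3}{The equatorial brane is the unique ground state, for every $L$, if $k\geqslant2$, or if $k=1$, $d\geqslant5$ and
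\begin{equation}
(1-b)\,q\leqslant\big(\sqrt{d-3}-1\big)^2 .
\label{range}
\end{equation}}

Condition~\eqref{range} holds for all $q\in[0,1]$ exactly when $m+b\geqslant2\sqrt m$. This is the complement of the range covered by Result~1, which includes $m=1$ because $b<1$. Solving $m+b=2\sqrt m$ for $\alpha$ by means of~\eqref{bq}, we obtain the main result of the paper.

\result{4 (expulsion criterion)}{Suppose that the codimension is one and that
\begin{equation}
d=4,\qquad\text{or}\qquad d=5,\ \ \alpha^2<\tfrac83\big(1+\sqrt2\big),\qquad\text{or}\qquad d=6,\ \ \alpha^2<\tfrac34\sqrt3 .
\label{crit}
\end{equation}
Then there is $\delta=\delta(d,\alpha)>0$ such that for $1-\delta<q\leqslant1$ all ground states and all stable asymptotically planar static branes stay away from the horizon. In every other case, and for every $q\in[0,1]$, the unique ground state is the equatorial brane, which reaches the horizon.}

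Table~\ref{tab} lists the outcome for the couplings considered in~\cite{nak16}. For $\alpha=0$ the criterion has a familiar meaning. The extremal throat is $AdS_2\times S^{m+1}$ with radii $r_+/m$ and $r_+$. The displacement of the wall is a field of mass squared $-1/m$ in units of the $AdS_2$ radius, which violates the Breitenlohner-Freedman bound $-1/4$~\cite{bre82} precisely for $d<7$.

\begin{table}[h]
\centering
\begin{tabular}{c|cccc}
 & $d=4$ & $d=5$ & $d=6$ & $d\geqslant7$\\ \hline
$\alpha=0$ & expelled & expelled & expelled & trapped\\
$\alpha=-1$ & expelled & expelled & expelled & trapped\\
$\alpha=-\sqrt3$ & expelled & expelled & trapped & trapped
\end{tabular}
\caption{Fate of a codimension-one brane near an extremal or nearly extremal black hole. Branes of higher codimension are always trapped.}
\label{tab}
\end{table}

\section{Dynamics of the brane-dilaton black hole system}
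\label{sec:dyn}

\subsection{Theoretical model}

A brane moving with the normal velocity $v$, as measured by static observers, has the Lagrangian $-\sigma\int W\sqrt{1-v^2}\,dA$. Its conserved energy bounds the static energy of each instantaneous shape $\Sigma_t$,
\begin{equation}
{\cal E}=\sigma\int_{\Sigma_t}\frac{W\,dA}{\sqrt{1-v^2}}\geqslant E[\Sigma_t].
\label{kill}
\end{equation}
Expanding the Lagrangian about $\Sigma_0$, one finds that each of the $k$ angular displacements obeys
\begin{equation}
\frac{\rho^2}{N^2}\,\p_t^2\lambda=\lambda''+\kappa\lambda'+\big(\na^2_{S^n}+n\big)\lambda .
\label{wave}
\end{equation}
Nonconstant harmonics on $S^n$ have $-\na^2_{S^n}\geqslant n$ and give no growing modes. For the constant harmonic, an integration by parts brings the potential energy to the form
\begin{equation}
Q_0[\lambda]=\int W\big(\lambda'^2-n\lambda^2\big)d\tau=\int W\Big[(\lambda'+s\lambda)^2+\cR[s]\,\lambda^2\Big]d\tau ,
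\label{Q0}
\end{equation}
valid for compactly supported $\lambda$ and any smooth $s$. This is the deformation technique used in~\cite{hio09}. Linear stability thus requires only the first of the conditions~\eqref{cond}.

For $q<1$ the tortoise coordinate $\int(\rho/N)\,d\tau$ covers the real line. In this coordinate~\eqref{wave} reduces to a Schr\"odinger problem with a bounded potential vanishing at both ends. The negative directions of $Q_0$ therefore count the normalizable, exponentially growing modes. By Sturm's oscillation theorem their number equals the number of zeros of the solution $\lambda_0$ of
\begin{equation}
\lambda_0''+\kappa\lambda_0'+n\lambda_0=0,\qquad\lambda_0(0)=1,\qquad\lambda_0'(0)=0 .
\label{zero}
\end{equation}

\subsection{Growing modes and the critical charge}

By Result~4, growing modes can occur only in the cases~\eqref{crit}, to which we now restrict ourselves. Let $q<1$.

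If there is no growing mode, then $\lambda_0>0$ and $(W\lambda_0')'=-mW\lambda_0<0$. Hence $s=-\lambda_0'/\lambda_0$ is positive, and it solves $\cR[s]=0$. By~\eqref{nonext} and~\eqref{kappa}, lowering $q$ or raising $b$ does not decrease $\kappa$ at fixed $\tau$. The same $s$ then gives $\cR[s]\geqslant0$, and stability persists. Moreover, instability is an open condition in $q$, and by Result~1 it occurs for $q>1-\delta$. The stable charges thus form an interval $[0,q_c]$ with $q_c<1$, provided that $q=0$ is stable.

To check this and to estimate $q_c$, take $s=mT/M$ with $M=m-(m-1)T^2$. Substitution gives
\begin{equation}
\cR[s]=sT(1-T^2)\bigg[\frac{2m(m-1)}{M}-\frac{(1-b)q}{1-qT^2}\bigg].
\label{Rs}
\end{equation}
After clearing the positive denominators the bracket is linear in $T^2$, so it suffices to check its sign at the endpoints. For $m\geqslant2$ it is positive at $T=0$, and it is nonnegative at $T=1$ when $2m(m-1)(1-q)\geqslant(1-b)q$.

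For $m=1$ we have $s=T$, and~\eqref{Rs} vanishes for $q=0$ and is strictly negative for $q>0$. Inserting $\lambda=\chi/\cosh^2(\tau/2)$ in~\eqref{Q0} we get
\begin{equation}
Q_0=\int w\big(\chi'^2+\cR[T]\,\chi^2\big)d\tau,\qquad w=\frac{W}{\cosh^4(\tau/2)} .
\end{equation}
The weight $w$ is bounded and is $O(\tau)$ at the horizon, so $\int d\tau/w$ diverges at both ends. Let $\chi=1$ on a fixed interval, and let it fall to zero on both sides linearly in the variable $\int d\tau/w$. The first term can then be made arbitrarily small, while for $q>0$ the second stays below a negative constant. Hence $Q_0$ takes negative values for every $q>0$.

Finally, we count the zeros of $\lambda_0$ as $q\to1$. Define a continuous phase $\vartheta$ by $\lambda_0'/\lambda_0=\nu\cot\vartheta-(m+b)/2$. Equation~\eqref{zero} becomes
\begin{equation}
\vartheta'=\nu+(\kappa-m-b)\Big(\sin\vartheta\cos\vartheta-\frac{m+b}{2\nu}\sin^2\vartheta\Big).
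\end{equation}
By~\eqref{L1} there are $\nu\tau_o/\pi+O(1)$ zeros in $[1,\tau_o]$.

The number of the remaining zeros is bounded uniformly in $q$. Indeed, by~\eqref{Q0} an interval on which some $s$ has $\cR[s]\geqslant0$ contains at most one zero. The choice $s=\sqrt m\tan[\sqrt m(\tau-\tau_1)]$ shows that this is the case for every interval shorter than $\pi/(2\sqrt m)$, with $\tau_1$ its left end. For $\tau\geqslant\tau_o$ we have $m+1-\kappa\leqslant(1-T)+(1-f_2)\leqslant\eta$, where $\eta=3e^{-m(\tau-\tau_o)}$. On the half-line $\eta\leqslant\frac14$ the choice $s=1-2\eta$ gives $\cR[s]\geqslant\eta-4\eta^2\geqslant0$.

\result{5}{In the cases~\eqref{crit} the equatorial brane is unstable if and only if $q>q_c$, where $q_c<1$ is a nondecreasing function of $\alpha^2$. For $d=4$ one has $q_c=0$. For $d=5,6$,
\begin{equation}
q_c\geqslant\frac{2m(m-1)}{2m(m-1)+1-b},
\end{equation}
which is at least $4/5$ and $12/13$, respectively. As $q\to1$, the number of growing modes is
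\begin{equation}
\frac{\nu}{\pi m}\,\ln\frac1{1-q}+O(1).
\label{count}
\end{equation}}

Formula~\eqref{count} shows that the restriction $\ell>\pi/\nu$ in Result~1 cannot be relaxed to any $\ell<\pi/\nu$.

\subsection{Energy barrier for the separation}

In the range of Result~3 the projection $\Pi$ also controls large deformations. Let $s$ be the function chosen in section~\ref{ssec:ground}, and let an admissible surface $\Sigma$ lie entirely in the region $\tau\geqslant\tau_1$, with $\tau_h<\tau_1\leqslant L$. The restriction of $\Pi$ to $\Sigma$ is now proper over the whole of $\mathbb R\times S^n$, and hence onto.

The values $\Lambda>\Lambda_0(\tau_1)$ contribute at least $\sigma\cA_n\int_{\tau_1}^LW\,d\tau$ to the energy, as in~\eqref{min}. A line with $\Lambda<\Lambda_0(\tau_1)$ enters the region $\tau\geqslant\tau_1$ at the angle given by $\ln\cos\varphi=\Lambda-\Lambda_0(\tau_1)$. By~\eqref{dG}, $G\geqslant G(\tau_1,\varphi)$ at any point of $\Sigma$ on this line. Since $|d\Lambda|=\tan\varphi\,d\varphi$ along $\tau=\tau_1$, we find that $E[\Sigma]-E[\Sigma_0]\geqslant B(\tau_1)$, where
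\begin{equation}
B(\tau_1)=\sigma\cA_n\bigg[W(\tau_1)\,I\big(s(\tau_1)\big)-\int_{\tau_h}^{\tau_1}W\,d\tau\bigg],\qquad
I(s)=\int_0^{\pi/2}\frac{s\cos^n\varphi\,\tan\varphi}{\sqrt{1+s^2\tan^2\varphi}}\,d\varphi .
\label{B}
\end{equation}
Comparing $G(\tau_1,\varphi)$ with the equatorial value on the same line shows that $B>0$ whenever $G$ increases strictly. The only exception is $k=2$, $q=1$, where $B=0$. We combine this bound with~\eqref{kill}, noting that any piece of the brane left on the horizon carries nonnegative energy.

\result{6}{In the range of Result~3, let the equatorial brane receive an energy smaller than $B(\tau_1)$ in a bounded region. Consider any evolution, reconnections included, which does not increase the energy and leaves the brane unperturbed sufficiently far away at each time. Then the part of the brane connected to infinity never withdraws to the region $\tau\geqslant\tau_1$.}

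For $k\geqslant2$ one has $I(1)=1/(n+1)$. In the Schwarzschild case~\eqref{B} then reads
\begin{equation}
B=\frac{\sigma\cA_n}{n+1}\Big[r_+^{n+1}-r^{n+1}\big(1-\sqrt{f_1}\big)\Big],\qquad r=r(\tau_1).
\end{equation}
At large $r$ this tends to $\sigma\cA_nr_+^{n+1}/(n+1)$ for $k\geqslant3$, and to half of this value for $k=2$. These are the barrier heights obtained in~\cite{fla06} along a particular sequence of symmetric solutions. Here they arise from a bound valid for all shapes.

For $k=1$ we have $s>1$ at infinity, so that $I>1/(m+1)$ there and $B$ grows like $r^{d-2}$. This is consistent with the absence of a barrier in~\cite{fla06} and with the separation seen in the simulations of~\cite{fla05,nak16}. In those works the entire infinite wall is displaced or boosted relative to the black hole, which is not a localized perturbation.

\section{Conclusions}
\label{sec:conclusions}

We have determined when an extremal or nearly extremal dilaton black hole expels a thin test brane. The answer is a single inequality. Expulsion takes place if and only if the codimension is one and $m+b<2\sqrt m$, that is,
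\begin{equation}
(d-3)(2+\gamma)^2<16 .
\end{equation}
It therefore depends on both the dimension and the dilaton coupling. The finding of~\cite{nak16} that only the equatorial brane reaches an extremal horizon holds in full generality, but it does not by itself imply expulsion. For $d\geqslant7$, and already for $d=6$ with $\alpha=-\sqrt3$, that brane is the absolute minimum of the energy and is protected by the barrier~\eqref{B}. Where expulsion does occur, it starts before extremality and applies to static branes of any shape.

Two questions on the role of the charge are settled as well. In four dimensions the instability found in~\cite{hig00} extends to arbitrarily small charges and to all couplings. In higher dimensions, contrary to the expectation in~\cite{hio09}, the charge destabilizes the equatorial wall only in the cases~\eqref{crit}, and only for $q>4/5$.

Our results concern an infinitely thin brane of constant tension in the fixed metric~\eqref{bh}, with its distant part held in place. They do not include the recoil of the black hole or the thick walls evolved in~\cite{nak16}. For $d=5,6$ we have only bounded the critical charge, and we have not determined whether the ground state leaves the equator exactly at $q_c$ or earlier. These problems, together with the extension to rotating black holes, are natural subjects for further work.

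\begin{thebibliography}{99}

\bibitem{ark98} N.~Arkani-Hamed, S.~Dimopoulos and G.~Dvali, \emph{The hierarchy problem and new dimensions at a millimeter}, Phys. Lett. B {\bf 429} (1998) 263.

\bibitem{ran99} L.~Randall and R.~Sundrum, \emph{An alternative to compactification}, Phys. Rev. Lett. {\bf 83} (1999) 4690.

\bibitem{chr98} M.~Christensen, V.P.~Frolov and A.L.~Larsen, \emph{Soap bubbles in outer space: interaction of a domain wall with a black hole}, Phys. Rev. D {\bf 58} (1998) 085008.

\bibitem{fro06} V.P.~Frolov, \emph{Merger transitions in brane-black-hole systems: criticality, scaling, and self-similarity}, Phys. Rev. D {\bf 74} (2006) 044006.

\bibitem{fla05} A.~Flachi and T.~Tanaka, \emph{Escape of black holes from the brane}, Phys. Rev. Lett. {\bf 95} (2005) 161302.

\bibitem{fla06} A.~Flachi, O.~Pujol\`as, M.~Sasaki and T.~Tanaka, \emph{Critical escape velocity of black holes from branes}, Phys. Rev. D {\bf 74} (2006) 045013 [hep-th/0604139].

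\bibitem{emp01} R.~Emparan, R.~Gregory and C.~Santos, \emph{Black holes on thick branes}, Phys. Rev. D {\bf 63} (2001) 104022.

\bibitem{mod03} R.~Moderski and M.~Rogatko, \emph{Thick domain walls and charged dilaton black holes}, Phys. Rev. D {\bf 67} (2003) 024006.

\bibitem{mod04} R.~Moderski and M.~Rogatko, \emph{Reissner-Nordstr\"om black holes and thick domain walls}, Phys. Rev. D {\bf 69} (2004) 084018.

\bibitem{hig00} S.~Higaki, A.~Ishibashi and D.~Ida, \emph{Instability of a membrane intersecting a black hole}, Phys. Rev. D {\bf 63} (2001) 025002 [gr-qc/0008063].

\bibitem{hio09} K.~Hioki, U.~Miyamoto and M.~Nozawa, \emph{Stability of branes trapped by $d$-dimensional black holes}, arXiv:0908.1019.

\bibitem{nak16} A.~Nakonieczna, {\L}.~Nakonieczny, R.~Moderski and M.~Rogatko, \emph{Static configurations and evolution of higher dimensional brane-dilaton black hole system}, arXiv:1610.01956.

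\bibitem{mor02} F.~Morgan, \emph{Area-minimizing surfaces in cones}, Comm. Anal. Geom. {\bf 10} (2002) 971.

\bibitem{djx16} Q.~Ding, J.~Jost and Y.L.~Xin, \emph{Existence and non-existence of area-minimizing hypersurfaces in manifolds of non-negative Ricci curvature}, Amer. J. Math. {\bf 138} (2016) 287.

\bibitem{law91} G.R.~Lawlor, \emph{A sufficient criterion for a cone to be area-minimizing}, Mem. Amer. Math. Soc. {\bf 91} (1991), no.~446.

\bibitem{sim68} J.~Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. Math. {\bf 88} (1968) 62.

\bibitem{gib88} G.W.~Gibbons and K.~Maeda, \emph{Black holes and membranes in higher-dimensional theories with dilaton fields}, Nucl. Phys. B {\bf 298} (1988) 741.

\bibitem{liu12} G.~Liu, \emph{Stable weighted minimal surfaces in manifolds with nonnegative Bakry-Emery Ricci tensor}, arXiv:1211.3770.

\bibitem{sim83} L.~Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. {\bf 3}, Canberra (1983).

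\bibitem{all72} W.K.~Allard, \emph{On the first variation of a varifold}, Ann. Math. {\bf 95} (1972) 417.

\bibitem{bre82} P.~Breitenlohner and D.Z.~Freedman, \emph{Stability in gauged extended supergravity}, Annals Phys. {\bf 144} (1982) 249.

\end{thebibliography}

\end{document}
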